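\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\bd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{A Short Proof of the Stability of the Discrete Volume Preserving
Mean Curvature Flow in the Flat Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
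\noindent We give a short proof of a theorem of De Gennaro and Kubin: up to
translations, a strictly stable critical set of the perimeter in $\T^N$ attracts
the nearby discrete volume preserving mean curvature flows at an exponential rate.
The rate comes from testing each minimization with one explicit competitor.
Neither an Alexandrov-type estimate nor a quantitative isoperimetric inequality
is needed. We also show that the size of the admissible neighbourhood has to
depend on the time step, as it does in the original proof but not in the original
statement.
\end{abstract}

\tableofcontents

\section{Introduction}

A family of sets $(E_t)$ moves by \textit{volume preserving mean curvature flow}
if its outer normal velocity is
\[ v_t=\overline H_{E_t}-H_{E_t}\quad\text{on }\bd E_t, \]
where $H_{E_t}$ is the mean curvature and $\overline H_{E_t}$ is its average.
Smooth solutions may become singular in finite time. Global weak solutions were
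built in \cite{MSS} from the implicit scheme of Almgren, Taylor and Wang \cite{ATW}
and of Luckhaus and Sturzenhecker \cite{LS}.

We study this scheme in the torus $\T^N=\R^N/\Z^N$, $N\ge2$. Given $h>0$ and
$G\subset\T^N$, we call \textit{step from $G$} any solution of
\begin{equation}\label{scheme}
\min\Big\{P(F)+\frac1h\D(F,G)\ :\ |F|=|G|\Big\},\qquad
\D(F,G):=\int_{F\triangle G}\dist_{\bd G}\ud x .
\end{equation}
Steps exist by the direct method. A \textit{discrete flow} starting from $E_0$ is
a sequence $(E_h^n)_{n\ge0}$ such that $E_h^0=E_0$ and each $E_h^{n+1}$ is a step
from $E_h^n$.

For the smooth flow, convergence to equilibrium is known for uniformly convex and
for nearly spherical data \cite{Hui,ES}, and near strictly stable sets in the torus
\cite{Nii,DDKK}. For weak solutions in dimensions two and three we refer to
\cite{JMPS,JMOS,AJJ}. Morini, Ponsiglione and Spadaro \cite{MPS} proved that
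discrete flows in $\R^N$ converge exponentially to unions of equal balls.
De Gennaro and Kubin \cite{DK} then treated discrete flows in $\T^N$ which start
near a \textit{strictly stable set} (Definition \ref{def stable}). The purpose of
this note is to reprove their main result, \cite[Theorem 1.1]{DK}, in the following
form. Here $(E)_\delta=\{\dist_E\le\delta\}$, and $E_f$ is the set bounded by the
normal graph of $f$ over $\bd E$.

\begin{theorem}\label{main}
Let $E\subset\T^N$ be strictly stable. There are $h^*=h^*(E)>0$,
$\gamma=\gamma(E)>0$ and, for each $h_0\in(0,h^*)$, a number
$\delta^*=\delta^*(E,h_0)>0$ such that the following holds. Let $h_0\le h<h^*$ and
let $(E_h^n)$ be any discrete flow starting from a measurable set $E_0$ with
\[ |E_0|=|E|,\qquad E_0\subset(E)_{\delta^*}. \]
Then there is $\tau\in\T^N$ such that $E_h^n-\tau=E_{f_n}$ for large $n$, and
\[ \limsup_{n\to\infty}\ e^{\gamma nh}\,\|f_n\|_{C^k(\bd E)}<\infty
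\qquad\text{for every }k\in\N. \]
\end{theorem}

This differs from the printed statement of \cite[Theorem 1.1]{DK} in the order of
the quantifiers: there, a single $\delta^*(E)$ is said to work for all $h<h^*$.
\textit{In that literal form the statement is false.} In Subsection
\ref{sec example} we show that for a lamella $\delta^*$ cannot exceed $\pi\sqrt h$
when $h$ is small. The argument of \cite{DK} also lets $\delta^*$ depend on $h$,
since the proof of \cite[Proposition 4.6]{DK} takes it smaller than a multiple of
$h$. Thus Theorem \ref{main} contains all that this argument gives. In addition,
the exponent $\gamma$ is independent of $h$ and $k$.

\subsection{Comments about the proof}

The proof in \cite{DK} follows the strategy of \cite{MPS}. The quantitative
isoperimetric inequality of Acerbi, Fusco and Morini \cite{AFM} keeps the flow near
the translates of $E$. The limit points are identified through a quantitative
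Alexandrov theorem, which also yields an inequality between dissipations and hence
the rate. A study of the barycenters then fixes the translation. The same Alexandrov
theorem drives the later work \cite{DDKK}.

We use none of these tools. We describe a set $G$ close to $E$ by the signed volume
$u(x)$ lying between $\bd E$ and $\bd G$ above $x\in\bd E$, and write $G=E[u]$. The
volume constraint is then linear in $u$. If $E$ is translated so as to minimize
$\D(G,E)$, then $u$ is exactly orthogonal to the infinitesimal translations. Now test
\eqref{scheme} with $E[(1-t)u]$. The excess $P(G)-P(E)$ drops by a fraction of
order $t$, while the dissipation costs a fraction of order $t^2/h$. For $t$ a small
multiple of $h$, every step therefore contracts the excess
(Proposition \ref{decay}).

The only other ingredient is that a step from a set contained in $(E)_\delta$ is an
almost minimizer of the perimeter close to $E$ (Proposition \ref{one step}). This
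does not require stability. The two propositions feed each other in one induction.
The external results we rely on are the classical regularity theorem for almost
minimizers, Schauder estimates and interpolation inequalities.

Several ideas are borrowed. Alternating a one-step estimate with the regularity
theorem, and the final bootstrap and interpolation, come from \cite{DK,MPS}. Testing
an implicit step with a point of the segment that leads to the minimizer is customary
in convex optimization, see e.g.\ \cite{Nes}. The function $u$ appears in
\cite{CFJK}, the use of $\D(\cdot,E)$ to measure the distance from a stable set in
\cite{AFJM}, and the expansion \eqref{expansion} is of the type introduced in
\cite{Fug}. Lemma \ref{quadratic} is proved by a reduced form of the penalization
method of \cite{CL,AFM}.

\section{Preliminaries}

Sets are identified with their points of density one. The signed distance
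$\sd_G=\dist_G-\dist_{\T^N\setminus G}$ is $1$-Lipschitz, and
$|\sd_G|=\dist_{\bd G}\le\sqrt N$. Hence
\begin{equation}\label{D}
\D(F,G)=\int_F\sd_G-\int_G\sd_G,\qquad
\int_F\dist_G\le \D(F,G)\le\sqrt N\,|F\triangle G|.
\end{equation}
Let $E\subset\T^N$ be an open set with nonempty $C^2$ boundary $\Sigma$. We denote by
$\nu$ the outer normal, by $B$ the second fundamental form and by $H$ its trace.
Integrals over $\Sigma$ are taken with respect to $\mathcal H^{N-1}$, and norms of
functions defined on $\Sigma$ are taken on $\Sigma$. We set
\[ Q(\varphi):=\int_\Sigma|\nabla\varphi|^2-|B|^2\varphi^2,\qquad
T^\perp:=\Big\{\varphi\in H^1(\Sigma):\ \int_\Sigma\varphi=0,\
\int_\Sigma\varphi\,\nu=0\Big\}. \]

\begin{defin}\label{def stable}
The set $E$ is strictly stable if $H$ is constant on $\Sigma$ and $Q(\varphi)>0$ for
all $\varphi\in T^\perp\setminus\{0\}$.
\end{defin}

From now on $E$ is a fixed strictly stable set. It is smooth by elliptic regularity.
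Unless otherwise stated, $C$ and $c$ are positive constants depending only on $E$.
There is $m_0\in(0,1]$ such that
\begin{equation}\label{coercive}
Q(\varphi)\ge m_0\|\varphi\|_{H^1}^2\qquad\text{for all }\varphi\in T^\perp.
\end{equation}
Otherwise we find $\varphi_j\in T^\perp$ with $\|\varphi_j\|_{H^1}=1$ and
$Q(\varphi_j)\to0$. Every weak limit $\varphi\in T^\perp$ has $Q(\varphi)\le0$, so it
vanishes. By Rellich's theorem $\varphi_j\to0$ in $L^2$, which forces
$Q(\varphi_j)\to1$, a contradiction.

Fix $r>0$ so small that $(x,t)\mapsto x+t\nu(x)$ is a diffeomorphism of
$\Sigma\times(-r,r)$ onto a neighbourhood $U$ of $\Sigma$, with Jacobian
\[ J(x,t)=\det(I+tB(x))\in[1/2,2]. \]
In these coordinates $\sd_E=t$ and $\nabla\sd_E=\nu(x)$. For $f:\Sigma\to(-r,r)$, the
set $E_f$ agrees with $E$ outside $U$ and with $\{t<f(x)\}$ in $U$. For $f\in C^1$
the area formula gives
\begin{equation}\label{area}
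P(E_f)=\int_\Sigma a(x,f,\nabla f),\qquad
a(x,z,p):=J(x,z)\sqrt{1+|(I+zB(x))^{-1}p|^2}.
\end{equation}

A set $F$ is a \textit{$\Lambda$-minimizer} if $P(F)\le P(F')+\Lambda|F\triangle F'|$
for every $F'\subset\T^N$. The next statement is the classical regularity theorem for
such sets, see \cite{Tam}, \cite[Part III]{Mag} or \cite[Theorem 4.2]{AFM}. It holds
for any smooth set $E$. Throughout, $\beta=1/4$.

\begin{theorem}\label{regularity}
For all $\Lambda,\eps>0$ there is $\eta>0$ such that every $\Lambda$-minimizer $F$
with $|F\triangle E|\le\eta$ has the form $F=E_f$ with $\|f\|_{C^{1,\beta}}\le\eps$.
\end{theorem}

We will also need two elementary bounds.

\begin{lemma}\label{tube}
There is $c_0=c_0(E)>0$ such that $\int_F\dist_E\ge c_0|F\triangle E|^2$ whenever
$|F|=|E|$. If in addition $F\subset(E)_\delta$, then $|F\triangle E|\le C\delta$.
\end{lemma}

\begin{proof}
We have $|F\triangle E|=2|F\setminus E|$, and $|(E)_s\setminus E|\le Cs$ for all $s>0$.
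This gives the second claim. It also gives
$\int_F\dist_E\ge s(|F\setminus E|-Cs)$, and the first claim follows with
$s=|F\setminus E|/(2C)$.
\end{proof}

Finally, we define the \textit{excess} and the distance from the translates of $E$ by
\[ \mathcal E(F):=P(F)-P(E)-H\,(|F|-|E|),\qquad
\alpha(F):=\min_{\tau\in\T^N}|F\triangle(E+\tau)|. \]
Both are invariant under translations, and $\mathcal E(F)=P(F)-P(E)$ when $|F|=|E|$.

\section{A contraction estimate for the excess}

To a small function $f\in C^1(\Sigma)$ we associate
\[ u(x):=\int_0^{f(x)}J(x,t)\ud t,\qquad\text{and we write}\qquad E[u]:=E_f . \]
Since $J\ge1/2$ and $J(x,0)=1$, this relation can be inverted as
\begin{equation}\label{inverse}
f=u+u^2R(x,u),\qquad R\text{ smooth}.
\end{equation}
So there is $\eps_0\in(0,1]$ such that $E[u]$ is defined whenever
$\|u\|_{C^1}\le\eps_0$. In this range the $C^1$ norms of $u$ and $f$ are comparable,
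and so are their $H^1$ norms.

\begin{lemma}\label{coordinates}
If $\|u\|_{C^1},\|v\|_{C^1}\le\eps_0$, then
\begin{gather}
|E[u]|=|E|+\int_\Sigma u,\qquad |E[u]\triangle E|=\|u\|_{L^1},\qquad
\int_{E[u]}\nabla\sd_E=\int_\Sigma u\,\nu,\label{linear}\\
\D(E[v],E[u])\le2\|u-v\|_{L^2}^2,\label{dissipation}\\
\big|\mathcal E(E[u])-\tfrac12Q(u)\big|\le C\|u\|_{C^1}\|u\|_{H^1}^2.\label{expansion}
\end{gather}
\end{lemma}

\begin{proof}
The identities \eqref{linear} follow by integrating in the coordinates $(x,t)$. For
the third we also use $\int_E\nabla\sd_E=0$, which holds because $\sd_E$ vanishes on
$\Sigma$.

On the normal segment through $x$, the set $E[u]\triangle E[v]$ is an interval with
an endpoint on $\bd E[u]$. Its measure with respect to $J\ud t$ is $|u(x)-v(x)|$, so
its length is at most $2|u(x)-v(x)|$. This proves \eqref{dissipation}.

Since $J=1+Ht+\frac12(H^2-|B|^2)t^2+O(|t|^3)$, we have
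$u=f+\frac12Hf^2+O(|f|^3)$ and
\[ a(x,f,\nabla f)-1-Hu=\tfrac12|\nabla f|^2-\tfrac12|B|^2f^2
+O(\|f\|_{C^1})\,(f^2+|\nabla f|^2). \]
By \eqref{area} and \eqref{linear}, the integral of the left-hand side is
$\mathcal E(E[u])$. Moreover, \eqref{inverse} gives
$\|f-u\|_{H^1}\le C\|u\|_{C^1}\|u\|_{H^1}$, so $Q(f)$ may be replaced by $Q(u)$ within
the error allowed in \eqref{expansion}.
\end{proof}

The following proposition is the core of the proof.

\begin{prop}[Contraction]\label{decay}
There are $\eps_1\in(0,\eps_0]$ and $C_1$, depending only on $E$, such that the
following holds. Let $0<h\le1$ and $G=E[u]$, with $u\in T^\perp$ and
$\|u\|_{C^1}\le\eps_1h$. Then $\mathcal E(G)\ge0$,
\begin{equation}\label{height}
G\subset(E)_\delta\quad\text{for}\quad\delta=C_1\,\mathcal E(G)^{1/(N+1)},
\end{equation}
and every step $F$ from $G$ satisfies
\begin{equation}\label{contraction}
\mathcal E(F)\le\Big(1-\frac{m_0h}{16}\Big)\mathcal E(G).
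\end{equation}
\end{prop}

\begin{proof}
Set $t:=m_0h/8\le1/8$ and $q:=\frac12Q(u)$. By \eqref{expansion} and \eqref{coercive},
if $\eps_1$ is small enough then
\begin{equation}\label{two sided}
\big|\mathcal E(E[su])-s^2q\big|\le\tfrac t4\,q\qquad\text{for all }s\in[0,1].
\end{equation}
The set $G'=E[(1-t)u]$ has volume $|E|=|G|$ by \eqref{linear}. By \eqref{dissipation}
and \eqref{coercive},
\[ \frac1h\D(G',G)\le\frac{2t^2}h\|u\|_{L^2}^2\le\frac{4t^2}{m_0h}\,q=\frac t2\,q . \]
Testing the minimality of $F$ with $G'$ and using \eqref{two sided} twice, we obtain
\[ \mathcal E(F)\le\Big((1-t)^2+\frac t4+\frac t2\Big)q
\le\Big(1-\frac{3t}4\Big)q
\le\Big(1-\frac t2\Big)\Big(1-\frac t4\Big)q
\le\Big(1-\frac t2\Big)\mathcal E(G), \]
which is \eqref{contraction}.

Let $M:=\|u\|_{L^\infty}\le1$. Since $|\nabla u|\le1$, we have $|u|\ge M/2$ on a
geodesic ball of radius $M/2$. Hence
$\mathcal E(G)\ge q/2\ge c\|u\|_{L^2}^2\ge cM^{N+1}$. As $G\subset(E)_{2M}$, this
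proves \eqref{height}.
\end{proof}

The orthogonality assumed above can be achieved by a translation.

\begin{lemma}\label{centering}
For all $\Lambda>0$ and $\eps\in(0,\eps_0]$ there is $\eta>0$ such that every
$\Lambda$-minimizer $G$ with $|G|=|E|$ and $\alpha(G)\le\eta$ has a translate of the
form $E[u]$, with $u\in T^\perp$ and $\|u\|_{C^1}\le\eps$.
\end{lemma}

\begin{proof}
Translate $G$ so that the continuous function
\[ \tau\mapsto\D(G,E+\tau)=\int_G\sd_E(x-\tau)\ud x-\int_E\sd_E \]
attains its minimum over $\T^N$ at $\tau=0$. By Lemma \ref{tube} and \eqref{D},
\[ c_0|G\triangle E|^2\le\D(G,E)\le\sqrt N\,\alpha(G). \]
So, for $\eta$ small, Theorem \ref{regularity} gives $G=E[u]$ with
$\|u\|_{C^1}\le\eps$. Since $\sd_E$ is Lipschitz, we may differentiate under the
integral sign at $\tau=0$, and we find $\int_G\nabla\sd_E=0$. By \eqref{linear}, this
and $|G|=|E|$ say precisely that $u\in T^\perp$.
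\end{proof}

\section{An $L^1$-estimate for one step of the flow}

\subsection{Steps from subsets of $(E)_\delta$}

In this subsection we use only that $E$ is smooth and $H$ is constant. We fix a smooth
vector field $X$ on $\T^N$ with $|X|\le1$ and $X=\nu$ on $\Sigma$, so that
$\int_E\dive X=P(E)$.

\begin{lemma}\label{quadratic}
There is $K=K(E)>0$ such that $\mathcal E(F)\ge-K|F\triangle E|^2$ for every
$F\subset\T^N$.
\end{lemma}

\begin{proof}
Let $L:=\|\dive X\|_{L^\infty}+|H|$. Since $P(A)\ge\int_A\dive X$, every set $A$
satisfies
\begin{equation}\label{calibration}
\mathcal E(A)\ge\int_{\T^N}(\chi_A-\chi_E)(\dive X-H)\ge-L|A\triangle E|.
\end{equation}
It is therefore enough to consider the case in which $v:=|F\triangle E|$ is below a
threshold depending on $E$. Let $A$ minimize, among all subsets of $\T^N$,
\[ \mathcal E(A)+2L\,(|A\triangle E|-v)_+ . \]
Then $A$ is a $3L$-minimizer. Comparison with $F$ gives
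$\mathcal E(A)\le\mathcal E(F)$. Comparison with $E$ and \eqref{calibration} give
$2L(|A\triangle E|-v)\le L|A\triangle E|$, that is, $|A\triangle E|\le2v$. If $v$ is
small, Theorem \ref{regularity} shows that $A=E[u]$ with $\|u\|_{C^1}$ so small that
the error in \eqref{expansion} is at most $\frac14\|u\|_{H^1}^2$. Thus
\[ \mathcal E(F)\ge\mathcal E(A)\ge\tfrac14\|\nabla u\|_{L^2}^2-C\|u\|_{L^2}^2
\ge-C\|u\|_{L^1}^2=-C|A\triangle E|^2\ge-4Cv^2 . \]
Here we used the interpolation inequality
$\|u\|_{L^2}^2\le\sigma\|\nabla u\|_{L^2}^2+C_\sigma\|u\|_{L^1}^2$, valid for every
$\sigma>0$.
\end{proof}

\begin{prop}[One-step estimate]\label{one step}
There are $h^*,\delta_0\in(0,1]$ and $C_2$, depending only on $E$, such that the
following holds. Let $h<h^*$, $0<\delta\le\delta_0$, $|G|=|E|$ and
$G\subset(E)_\delta$. Then every step $F$ from $G$ is a $(C_2/h)$-minimizer, and
\begin{equation}\label{one step bounds}
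|F\triangle E|\le C_2\sqrt\delta,\qquad \mathcal E(F)\le C_2\,\delta/h.
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1.} (Closeness) The inclusion gives $\dist_G\ge\dist_E-\delta$. By
\eqref{D} and Lemma \ref{tube},
\[ \D(F,G)\ge\int_F\dist_E-\delta\ge c_0|F\triangle E|^2-\delta,\qquad
\D(E,G)\le\sqrt N\,|E\triangle G|\le C\delta . \]
Testing the minimality of $F$ with $E$, we get
\[ h\,\mathcal E(F)+c_0|F\triangle E|^2\le C\delta . \]
This contains the second bound in \eqref{one step bounds}. The first follows from
Lemma \ref{quadratic} if we set $h^*:=\min\{1,c_0/(2K)\}$. In particular $P(F)\le C/h$.

\textbf{Step 2.} (Almost minimality) This is the usual volume fixing argument, compare
\cite[Chapter 17]{Mag}. Let $\eta_0=\eta_0(E)>0$ be small, and take $\delta_0$ so that
$|F\triangle E|\le\eta_0$. Given $F'$, set $w:=|F\triangle F'|$. We have to show that
$P(F)\le P(F')+Cw/h$. Since $P(F)\le C/h$, we may assume that $w\le\eta_0$ and
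$P(F')\le C/h$.

Then $|F'\triangle E|\le2\eta_0$, so $\int_{F'}\dive X\ge P(E)/2$. For small $|t|$ the
map $\Phi_t(x)=x+tX(x)$ is a diffeomorphism of $\T^N$, and
\[ |\Phi_t(F')|=|F'|+t\int_{F'}\dive X+O(t^2) \]
uniformly in $F'$. Since $\big||F'|-|F|\big|\le w\le\eta_0$, by continuity there is
$t$ with $|t|\le4w/P(E)$ such that $F'':=\Phi_t(F')$ has volume $|F|$. Changing
variables, and recalling that $\sd_G$ is $1$-Lipschitz and bounded by $\sqrt N$, we find
\[ P(F'')\le(1+C|t|)P(F')\le P(F')+\frac{Cw}h,\qquad
\int_{F''}\sd_G\le\int_{F'}\sd_G+C|t|\le\int_F\sd_G+Cw . \]
By \eqref{D}, the claim follows by testing the minimality of $F$ with $F''$.
\end{proof}

\subsection{A remark on the dependence on the time step}\label{sec example}

The next example is not used in the proof of Theorem \ref{main}. It shows that
$\delta^*$ cannot be chosen independently of $h_0$.

\begin{prop}\label{example}
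The lamella $E=\{0<x_N<1/2\}$ is strictly stable. For $0<\delta\le1/4$, the set
\[ G=\{0<x_N<\tfrac14\}\cup\{\tfrac14+\delta<x_N<\tfrac12+\delta\} \]
satisfies $|G|=|E|$ and $\overline G\subset(E)_\delta$. If $h<\delta^2/\pi^2$, the only
discrete flow starting from $G$ is the constant one, which does not converge to a
translate of $E$.
\end{prop}

\begin{proof}
Since $B=0$, we have $Q\ge0$, and $Q(\varphi)=0$ only if $\varphi$ is constant on each
of the two components of $\Sigma$. For $\varphi\in T^\perp$ both constants vanish. So
$E$ is strictly stable.

The points $0,\frac14,\frac14+\delta,\frac12+\delta$ divide $\R/\Z$ into four arcs
$(b,b+\ell)$, each of length $\ell\ge\delta$. On each arc set
$\psi(s)=\mp\cos(\pi(s-b)/\ell)$, with the minus sign on the two arcs corresponding to
$G$. The field $Y=\psi(x_N)e_N$ is of class $C^1$ and equals the outer normal on
$\bd G$. It satisfies $|Y|\le1$ and $|\dive Y|\le\pi^2\delta^{-2}\dist_{\bd G}$. Hence,
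for every $F$,
\[ P(F)-P(G)\ge\int_{\T^N}(\chi_F-\chi_G)\dive Y\ge-\pi^2\delta^{-2}\,\D(F,G). \]
If $h<\delta^2/\pi^2$, it follows that $G$ is the only step from $G$. Finally, $G$ is
not a translate of $E$, since $P(G)=4$ and $P(E)=2$.
\end{proof}

\section{Convergence of the flow}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eps_1,C_1$ be given by Proposition \ref{decay} and $h^*,\delta_0,C_2$ by
Proposition \ref{one step}. Given $h_0$, set $\Lambda:=C_2/h_0$, and let $\eta$ be given
by Lemma \ref{centering} with $\eps=\eps_1h_0$. Set
$\bar\delta:=\min\{\delta_0,(\eta/C_2)^2\}$ and choose $\delta^*\in(0,\bar\delta]$ with
\[ C_1(\Lambda\delta^*)^{1/(N+1)}\le\bar\delta . \]
Fix $h\in[h_0,h^*)$ and write $E_n:=E_h^n$ and $\theta:=1-m_0h/16$. From now on,
constants may also depend on $h$.

\textbf{Step 1.} (Exponential convergence in $L^1$) We claim that, for all $n\ge1$,
\begin{equation}\label{induction}
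E_n\text{ is a $\Lambda$-minimizer},\qquad\alpha(E_n)\le\eta,\qquad
\mathcal E(E_n)\le\theta^{n-1}\Lambda\delta^* .
\end{equation}
For $n=1$ this is Proposition \ref{one step}. Assume \eqref{induction} for some $n$. By
Lemma \ref{centering}, Proposition \ref{decay} applies to a translate $E_n-\tau_n$. It
gives $\mathcal E(E_{n+1})\le\theta\,\mathcal E(E_n)$ and
\[ E_n\subset(E+\tau_n)_{\delta_n},\qquad
\delta_n:=\bar\delta\,\theta^{(n-1)/(N+1)} . \]
By Proposition \ref{one step}, $E_{n+1}$ is then a $\Lambda$-minimizer with
$|E_{n+1}\triangle(E+\tau_n)|\le C_2\sqrt{\delta_n}\le\eta$. This proves the claim.

Lemma \ref{tube} also gives $|E_n\triangle(E+\tau_n)|\le C\delta_n$. Hence
$|E_{n+1}\triangle E_n|\le C\sqrt{\delta_n}$, which decays geometrically. So $E_n$
converges in $L^1$, and the limit is $E+\tau$ for any cluster point $\tau$ of
$(\tau_n)$. Translating the flow, we assume that $\tau=0$. Summing the geometric series,
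\begin{equation}\label{L1 rate}
|E_n\triangle E|\le Ce^{-2\gamma nh},\qquad\gamma:=\frac{m_0}{64(N+1)} .
\end{equation}

\textbf{Step 2.} (Convergence in $C^k$) By Theorem \ref{regularity}, $E_n=E_{f_n}$ for
large $n$, with $f_n\to0$ in $C^{1,\beta}$. By \eqref{D} and \eqref{area}, the
minimality of $E_n$ among normal graphs of the same volume gives $\lambda_n\in\R$ such
that, weakly on $\Sigma$,
\begin{equation}\label{EL}
-\dive_\Sigma\big(\bd_pa(x,f_n,\nabla f_n)\big)+\bd_za(x,f_n,\nabla f_n)
=J(x,f_n)\Big(\lambda_n-\frac1h\sd_{E_{n-1}}(x+f_n\nu)\Big).
\end{equation}
Integrating over $\Sigma$, we see that $(\lambda_n)$ is bounded. The function $a$ is
smooth and uniformly convex in $p$ near $(z,p)=(0,0)$. Therefore, by difference
quotients and Schauder estimates \cite[Chapters 6 and 8]{GT}, for each $k\ge1$ a bound
in $C^{k-1,\beta}$ on the right-hand side of \eqref{EL} yields a bound on $f_n$ in
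$C^{k+1,\beta}$. By compactness it then yields $f_n\to0$ in $C^{k+1}$.

Signed distances are $1$-Lipschitz, so this applies with $k=1$, and $f_n\to0$ in $C^2$.
Suppose that $f_n\to0$ in $C^k$ for some $k\ge2$, and let $\nu_n(x)$ be the outer normal
to $E_n$ at $x+f_n(x)\nu(x)$. The maps $(x,t)\mapsto x+f_n(x)\nu(x)+t\nu_n(x)$ converge
in $C^{k-1}$ to $(x,t)\mapsto x+t\nu(x)$. For large $n$ they thus have inverses
$(\pi_n,\sd_{E_n})$ on a fixed neighbourhood of $\Sigma$, bounded in $C^{k-1}$. Since
$\nabla\sd_{E_n}=\nu_n\circ\pi_n$, the functions $\sd_{E_n}$ are bounded in $C^k$ there.
So the right-hand side of \eqref{EL} is bounded in $C^k$ for large $n$, and $f_n\to0$ in
$C^{k+1}$. By induction, $f_n\to0$ in every $C^k$.

\textbf{Step 3.} (The rate in $C^k$) We have $\|f_n\|_{L^1}\le2|E_n\triangle E|$. The
Gagliardo--Nirenberg inequality on $\Sigma$ (see \cite{Aub}), Step 2 and
\eqref{L1 rate} give, for every $k$ and all large $n$,
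\[ \|f_n\|_{C^k}\le C_k\|f_n\|_{C^{2k+N}}^{1/2}\|f_n\|_{L^1}^{1/2}
\le C_k\,e^{-\gamma nh}. \qedhere \]
\end{proof}

\end{document}
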